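\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Finding all activated events of bounded size\\
in a stable disordered solid in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The activation-relaxation technique (ART) looks for one saddle point at a
time, with no assurance that any given one is ever found. A deterministic
version is presented for stable solids of $N$ atoms with finite-range forces.
It provably finds all nondegenerate saddle points joined to the initial
minimum by a path of bounded length, in ${\cal O}(N)$ operations in total.
The reason is that every such path is concentrated in a single region whose
size does not depend on $N$. The largest possible number of these saddle
points is also determined, up to a constant in the exponent.
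\end{abstract}

\section{Introduction}

A cold amorphous solid vibrates for a very long time between two changes of
its structure. Its slow evolution is set by the saddle points that surround
the occupied minimum of the energy landscape. A simulation that steps from
minimum to minimum needs a catalogue of these saddle points, and one missing
low barrier can change its outcome.

The activation-relaxation technique of Barkema and Mousseau
\cite{bm96,bm98} searches for a saddle point from a single minimum, at a cost
${\cal O}(N)$ for each step of each search. Its successors follow the lowest
Hessian mode \cite{malek,dimer}. Such methods converge locally \cite{cances}
but can cycle \cite{levitt}. Present catalogues are built from random
\cite{kart,pykmc} or learned \cite{aspire} starting points. Restricting the
forces to a local region makes a search nearly independent of $N$ in practice
\cite{kart,seakmc}, but locality is then assumed, and completeness is
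estimated statistically \cite{chill}. Branch-and-bound methods do guarantee
completeness \cite{floudas,adjiman}, but they subdivide the whole
configuration space, at a worst-case cost exponential in $N$.

In this paper we obtain completeness and linear cost together, to our
knowledge for the first time. For events of bounded size, the \emph{whole
catalogue} has the same scaling with $N$ as \emph{one step} of the original
technique. No crystalline order is assumed, and elastic effects are fully
included. We first give the method and prove that it works. We then use it to
count the saddle points around a minimum, and show on a model solid that the
cost of finding them is essentially optimal.

\section{The tethered activation-relaxation technique}

Activation in Ref.~\cite{bm98} starts along a filtered random direction and
reverses one component of the force. Here we instead tie the few strongly
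strained atoms to prescribed strains with stiff springs. What remains is a
convex problem, and the possible tethers can be enumerated. The main task is
to prove that tethers confined to one ball are enough.

\subsection{Events}

The atoms lie in a three-dimensional periodic cube of side $L$. In the
initial minimum their distances $|i-j|$ are at least $1$, and every point is
within $r_0\ge1$ of an atom. Let $B(z,R)$ be the set of atoms within $R$ of
atom $z$. For displacements $u=(u_i)$, the strain at atom $i$ and the energy
are
\[
D_iu=(u_j-u_i)_{|i-j|\le r_c},\qquad E(u)=\sum_i V_i(D_iu),
\]
where $3r_0\le r_c\le L$. The many-body potentials $V_i$ may all differ. We
write $|\cdot|_q$ for the $\ell^q$ norm over atoms. Distances between
configurations are measured in the strain norm $\|u\|=|Du|_2$, on the space
$X$ of displacements modulo translations. The subspace $X(z,R)$ consists of
those that can be taken to vanish outside $B(z,R)$.

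We make two assumptions, of the kind used in the theory of crystal defects
\cite{eos}.
\begin{itemize}
\item[(A1)] Each Hessian $V_i''$ has norm at most $K$ and Lipschitz constant
at most $M$.
\item[(A2)] The initial minimum is stable: $\nabla E(0)=0$, and $H=E''(0)$
satisfies $v\cdot Hv\ge\gamma\|v\|^2$ for all $v$.
\end{itemize}
We take $0<\gamma\le1\le K,M$. Subtracting from each $V_i$ its affine part at
$0$ changes $E$ only by a constant, so we may set $V_i(0)=0$ and $V_i'(0)=0$.
The letters $C$ and $c$ denote large and small positive constants that depend
only on the material constants $r_0,r_c,K,M,\gamma$, and never on $N$.

Let $\lambda_1(u)\le\lambda_2(u)\le\dots$ be the eigenvalues of $E''(u)$
relative to $\|\cdot\|^2$ on $X$. They lie in $[-K,K]$ and are $M$-Lipschitz
in $u$. In this normalization long-wavelength phonons are not soft. A
stationary point is a \emph{$\sigma$-minimum} if $\lambda_1\ge\sigma$, and a
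\emph{$\sigma$-saddle} if $\lambda_1\le-\sigma$ and $\lambda_2\ge\sigma$.

At a $\sigma$-saddle $s$, the ordinary Hessian matrix has one negative
eigenvalue $-\nu$, with eigenvector $\psi$, $|\psi|_2=1$. By the unstable
manifold theorem exactly two steepest-descent paths leave $s$:
\begin{equation}
\dot u_\pm=-\nabla E(u_\pm),\qquad
u_\pm(t)-s\sim\pm e^{\nu t}\psi\quad(t\to-\infty).
\label{flow}
\end{equation}
We call $s$ an \emph{$(\ell,\sigma)$-exit} if one of them ends at $0$ and has
length $\int\|\dot u\|\,dt\le\ell$. Every nondegenerate first-order saddle
connected to the minimum is an exit for some $\ell$ and $\sigma$. The
definition does not restrict the direction of the path, or where in the
sample its strain is located. Throughout,
\[
\ell\ge2,\qquad 0<\sigma\le\gamma/2,\qquad
\Lambda=\ell/\sigma,\qquad \tau=c_0\sigma^3,
\]
with $c_0$ a sufficiently small constant. A saddle is \emph{settled at time
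$T$} if each of $u_\pm(T)$ is within $\tau/2$ of a $\sigma$-minimum. This
holds for all large $T$ if both paths end at $\sigma$-minima.

An operation means one step of real arithmetic, or one evaluation of a single
$V_i'$ or $V_i''$. The material constants are taken as known. Our main result
is the following.

\begin{theorem}\label{main}
Let $0<\epsilon\le1$ and $T\ge0$.

(a) In at most $N\Lambda^{C\ell^2}\epsilon^{-C}$ operations, a deterministic
algorithm produces a list of displacements such that every
$(\ell,\sigma)$-exit is within $\epsilon$ of an entry, and every entry is
within $\epsilon$ of a $(\sigma/4)$-saddle of the whole sample.

(b) In $C_*N$ further operations, where $C_*$ depends only on
$\ell,\sigma,T,\epsilon$ and the material constants, the list is turned into
a catalogue of pairs (saddle, final minimum), accurate to $\epsilon$. Every
pair is a true event: one descent path of the saddle ends at $0$ and the
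other at that minimum. Every $(\ell,\sigma)$-exit that is settled at time $T$
appears exactly once.
\end{theorem}

Since the points approximated are stationary, the barriers and asymmetries
are accurate to $K\epsilon^2/2$. The proof takes up the rest of this section.

\subsection{The elastic field}

For displacements $v$ of zero mean and any atom $z$ we have the Hardy and
Sobolev inequalities
\begin{equation}
\sum_i\frac{|v_i|^2}{(1+|i-z|)^2}\le C\|v\|^2,\qquad
|v|_{p^*}\le C|Dv|_p ,
\label{hardy}
\end{equation}
where $3/2\le p\le2$ and $1/p^*=1/p-1/3$. To obtain them, interpolate $v$
with the partition of unity proportional to
$\max\{0,d(x)+\frac14-d_i(x)\}$, where $d_i(x)$ is the distance from $x$ to
atom $i$ and $d=\min_i d_i$. The interpolant equals $v_i$ within $1/4$ of
atom $i$, and its gradient is at most $C|D_iv|$ wherever $i$ is the nearest
atom. The scale-invariant continuum inequalities on the torus then give
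(\ref{hardy}) for $v-a$, with $a$ the average of the interpolant. Since $-a$
is the mean of $v-a$, we have $N^{1/p^*}|a|\le|v-a|_{p^*}$ and
$|a|^2\le CL^2\|v\|^2/N\le C\|v\|^2/L$. As $\sum_i(1+|i-z|)^{-2}\le CL$, the
constant $a$ can be dropped.

For a scalar function $\chi$ on the atoms,
$D_i(\chi v)-\chi_iD_iv=((\chi_j-\chi_i)v_j)_j$. Hence
\begin{equation}
|D(\chi v)-\chi Dv|_q\le C|(\partial\chi)v|_q,\qquad
(\partial\chi)_j=\max_{|i-j|\le r_c}|\chi_i-\chi_j|.
\label{product}
\end{equation}
For $R\ge1$, let $\chi_{z,R}$ fall linearly from $1$ at distance $R/2$ from
$z$ to $0$ at distance $R$. By (\ref{hardy}) and (\ref{product}),
$\|\chi_{z,R}v\|\le C\|v\|$ when $v$ has zero mean.

For a given defect or saddle in a crystal, sharp decay of the elastic field
is known from the lattice Green function \cite{eos,bdo}. Without a lattice we
use weighted estimates, in the manner of Agmon \cite{agmon}.

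\begin{lemma}\label{decay}
There is a constant $\beta\in(0,1)$ with the following property. Let $A_i$ be
symmetric matrices of norm at most $2K$, with
$\sum_iD_i\phi\cdot A_iD_i\phi\ge\frac\gamma2\|\phi\|^2$ for all $\phi$.
Suppose that
\[
\sum_iD_i\phi\cdot A_iD_iv=\sum_iD_i\phi\cdot f_i\quad\text{for all }\phi,
\]
where $f$ vanishes outside $B(z,R)$, $R\ge1$. Then for each $R'\ge1$ there is
a $v'$ vanishing outside $B(z,R')$ with
\[
\|v-v'\|+|v'|_2/R'\le C(R/R')^\beta|f|_2 .
\]
\end{lemma}

\begin{proof}
Put $d_i=|i-z|$ and $\rho=(1+d)^\beta$, and translate $v$ so that $w=\rho v$
has zero mean. For $|i-j|\le r_c$ we have
$|(\rho_j/\rho_i)^{\pm1}-1|\le C\beta/(1+d_j)$. By Hardy's inequality, both
$\rho Dv=\rho D(\rho^{-1}w)$ and $\rho^{-1}D(\rho w)$ therefore differ from
$Dw$ by at most $C\beta\|w\|$ in $\ell^2$. The choice $\phi=\rho w$ gives
$(\gamma/2-C\beta)\|w\|^2\le C|\rho f|_2\|w\|$. Fixing $\beta$ small, we get
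\[
|\rho Dv|_2+|\rho v/(1+d)|_2\le C\|w\|\le CR^\beta|f|_2 .
\]
Take $v'=\chi v$ with $\chi=\chi_{z,R'}$. Wherever $1-\chi$ or $\partial\chi$
is nonzero we have $\rho\ge cR'^\beta$, and $\partial\chi\le C/(1+d)$. With
(\ref{product}) this bounds $\|v-v'\|$. On $B(z,R')$ we have
$(1+d)/\rho\le CR'^{1-\beta}$, which bounds $|v'|_2$.
\end{proof}

During a descent the surroundings are not in equilibrium, and the path may
linger for arbitrarily long times. The next estimate, a gain of summability
in the spirit of Meyers \cite{meyers}, is uniform in time. From now on
$p<2$ is fixed by
\[
1/p=1/2+\beta/12 .
\]

\begin{lemma}\label{lp}
If $\dot u=-\nabla E(u)$ and $\|u(t)\|\le\ell$ for all real $t$, then
$|Du(t)|_p\le C\ell^2$ for all $t$.
\end{lemma}

\begin{proof}
Consider a force dipole $F=D_j^Ta$ with $|a|=1$, and solve $Hv=F$. For
$t\ge1$ apply Lemma~\ref{decay} with $z=j$, $R=1$ and $R'=\sqrt t$. The norms
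$\|\cdot\|$ and $|H^{1/2}\cdot|_2$ are equivalent, so the spectral theorem
gives
\[
\|e^{-Ht}F\|=\|He^{-Ht}v\|
\le Ct^{-1}\|v-v'\|+Ct^{-3/2}|v'|_2\le Ct^{-1-\beta/2}.
\]
For $0\le t\le1$ the left side is at most $C$.

The vector $H^nF$ vanishes outside $B(j,(2n+1)r_c)$, and
$|H^nF|_2\le C^{n+1}$. The exponential series thus gives
$|D_ie^{-Ht}F|\le Ce^{Ct-|i-j|/(2r_c)}$. So the atoms outside a ball of
radius $C(1+t)$ contribute at most $Ce^{-t}$ to $|De^{-Ht}F|_p$. Inside the
ball, H\"older's inequality costs a factor
$C(1+t)^{3(1/p-1/2)}=C(1+t)^{\beta/4}$. Altogether
\begin{equation}
\int_0^\infty|De^{-Ht}F|_p\,dt\le C\int_0^\infty(1+t)^{-1-\beta/4}dt\le C.
\label{kernel}
\end{equation}
Now $\nabla E(u)=Hu+\sum_jD_j^Tg_j$ with $|g_j|\le M|D_ju|^2/2$, so that
$\sum_j|g_j|\le M\ell^2/2$ at all times. As $u$ is bounded and $H$ is
positive on $X$, Duhamel's formula may be started at $-\infty$:
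\[
Du(t)=-\sum_j\int_0^\infty De^{-Ht'}D_j^Tg_j(t-t')\,dt'.
\]
The bound on the integrand in (\ref{kernel}) is uniform in $j$. Summing over
$j$ and then integrating proves the claim.
\end{proof}

\subsection{Localization of the activation path}

A path of bounded length could still strain several regions that are far
apart, and then ${\cal O}(N)$ trials would not be enough. We now exclude
this. The splitting into clusters follows the idea of
concentration-compactness \cite{lions}, and the use of the index to limit the
number of unstable regions is familiar from minimal surfaces \cite{sharp}.
The further point needed here is that a stable cluster cannot receive enough
energy through the elastic medium to move during the descent.

\begin{theorem}\label{local}
Let $u(t)$ be the path from an $(\ell,\sigma)$-exit $s$ to $0$, and let
$0<\eta\le1$. There is an atom $z$ such that $s$ and all the $u(t)$ are
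within $\eta$ of $X(z,R)$, with $R=(\Lambda/\eta)^C$.
\end{theorem}

\begin{proof}
The total force vanishes, so we may take $s$, $u$ and $\dot u$ of zero mean.
We have $\|u(t)\|\le\ell$, and Lemma~\ref{lp} applies. Bounds on $u(t)$ that
are uniform in $t$ also hold for $s$. Put $\zeta=c\,\eta^2\sigma^3/\ell$.

\emph{The active atoms.} Let $m_i=\int|D_i\dot u|\,dt$. Then
$|D_iu(t)|\le m_i$, and $|m|_2\le\ell$ by Minkowski's inequality. For
$\theta\in(0,1)$ the set $S=\{i:m_i>\theta\}$ has at most $k=\ell^2/\theta^2$
elements. By Lemma~\ref{lp},
\begin{equation}
\sum_{i\notin S}|D_iu(t)|^2\le\theta^{2-p}|Du(t)|_p^p
\le C\theta^{2-p}\ell^4\le\zeta^2,
\label{off}
\end{equation}
where the last step fixes $\theta$. Next fix $b\ge2r_c$ such that
$k^{1/3}b^{-\beta/4}\le\zeta/\ell^2$. Both $k$ and $b$ can be taken at most
$(\Lambda/\eta)^C$.

Link two atoms of $S$ if they are within $4b$ of each other. Call the
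connected clusters $S_\alpha$; each has diameter at most $4bk$. Let
$\chi_\alpha$ fall linearly from $1$ at distance $b/2$ from $S_\alpha$ to $0$
at distance $b$. Let $\chi$ be any sum of distinct $\chi_\alpha$, and
$S_\chi$ the union of the corresponding clusters. Then $\partial\chi\le C/b$,
and $\partial\chi$ is nonzero on at most $Ckb^3$ atoms. By (\ref{product})
and H\"older's inequality,
\begin{equation}
|D(\chi v)-\chi Dv|_q\le\frac Cb(kb^3)^{\frac13-\frac\beta{12}}|v|_{\tilde q}
\le\frac{C\zeta}{\ell^2}|v|_{\tilde q}
\quad\text{if}\quad\frac1q-\frac1{\tilde q}=\frac13-\frac\beta{12}.
\label{comm}
\end{equation}
Two such pairs are $(q,\tilde q)=(2,p^*)$ and $(p',6)$, where $1/p+1/p'=1$.
By (\ref{hardy}) and Lemma~\ref{lp}, $|u|_{p^*}\le C\ell^2$. The first pair
and (\ref{off}) therefore give, at all times,
\begin{equation}
|D(\chi u)-1_{S_\chi}Du|_2\le C\zeta .
\label{split}
\end{equation}

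\emph{At most one cluster is unstable.} Call $S_\alpha$ unstable if some $v$
supported within $b$ of it has $v\cdot E''(s)v<\sigma\|v\|^2$. Displacements
supported within $b$ of different clusters strain disjoint sets of atoms, so
they are orthogonal for both quadratic forms. Two unstable clusters would
thus give $\lambda_2(s)<\sigma$ by the min-max principle. Let $\chi_0$ be the
cutoff of the unstable cluster, or zero if there is none. From now on $\chi$
is the sum of all the other cutoffs. By the same orthogonality,
\begin{equation}
(\chi v)\cdot E''(s)(\chi v)\ge\sigma\|\chi v\|^2\quad\text{for all }v.
\label{stable}
\end{equation}

\emph{The stable clusters receive little energy.} Put $w=u-s$ and
\[
U_i(e)=V_i(D_is+e)-V_i(D_is)-V_i'(D_is)\cdot e,\qquad
G(t)=\sum_i\chi_iU_i(D_iw).
\]
Then $|U_i'(e)|\le K|e|$. Since $s$ is stationary,
$\sum_iU_i(D_iv)=E(s+v)-E(s)$ for all $v$. Differentiating this at $v=w$
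gives $\sum_iU_i'(D_iw)\cdot D_i\phi=-\dot u\cdot\phi$. With
$\phi=\chi\dot u$ we find
\begin{align*}
\dot G&=-\sum_i\chi_i|\dot u_i|^2
-\sum_iU_i'(D_iw)\cdot\big[D_i(\chi\dot u)-\chi_iD_i\dot u\big]\\
&\le K|Dw|_p\,\frac{C\zeta}{\ell^2}\,|\dot u|_6\le C\zeta\|\dot u\|,
\end{align*}
by the second pair in (\ref{comm}), Lemma~\ref{lp} and (\ref{hardy}). The
energy received is thus controlled by the length of the path, whatever its
duration. As $G(-\infty)=0$, we have $G\le C\zeta\ell$.

Let $e=1_{S_\chi}Dw$, so that $|e|_2\le\ell$. By (\ref{off}),
$\sum_iU_i(e_i)$ differs from $G$ by at most $C\zeta^2$. By (\ref{split}), it
differs from $\sum_iU_i(D_i(\chi w))$ by at most $C\zeta\ell$. Hence
\[
E(s+\chi w(t))-E(s)\le C\zeta\ell\quad\text{for all }t .
\]

\emph{The stable clusters hardly move.} Let $x(t)=\|\chi w(t)\|$. Taylor's
formula and (\ref{stable}) give
\[
\tfrac12\sigma x^2-\tfrac16Mx^3\le C\zeta\ell .
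\]
At $x=\sigma/M$ the left side is $\sigma^3/(3M^2)$, which exceeds the right
side if the constant in $\zeta$ is small. Since $x$ is continuous and
$x(-\infty)=0$, it stays below $\sigma/M$. Therefore
$\sigma x^2/3\le C\zeta\ell$ at all times. But the path ends at $0$, so
$\chi u(t)=\chi w(t)-\chi w(+\infty)$, and
$\|\chi u(t)\|\le C\sqrt{\Lambda\zeta}$.

Finally, (\ref{off}) and (\ref{split}) for the sum of all cutoffs give
$\|u-(\chi+\chi_0)u\|\le C\zeta$. Thus
$\|u-\chi_0u\|\le C\sqrt{\Lambda\zeta}\le\eta$, and $\chi_0$ vanishes outside
one ball of radius $4bk+b$.
\end{proof}

\subsection{Recognizing a stationary point}

A small force alone does not prove that a stationary point is near. This can
be certified by a Newton-type contraction, as has been done for energy
landscapes in Ref.~\cite{mehta}. We need a certificate for the whole sample
that inspects only one ball.

Let $\|F\|_*$ be the maximum of $F\cdot v/\|v\|$ over $X$. Write
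$\|F\|_{*,R'}$ and $\lambda_n(u;R')$ for the corresponding quantities on
$X(z,R')$. For $u\in X(z,R)$ with $R\ge r_c$, put
$R'=R(C_1/\sigma)^{1/\beta}$, with $C_1$ a large constant. We say that $u$
\emph{passes as a saddle} if
\[
\|\nabla E(u)\|_{*,R'}\le K\tau,\qquad
\lambda_1(u;R')\le-\tfrac34\sigma,\qquad
\lambda_2(u;R')\ge\tfrac34\sigma .
\]
It \emph{passes as a minimum} if the first condition holds and
$\lambda_1(u;R')\ge\frac34\sigma$. Either test needs only a linear solve and
the inertia of symmetric matrices of size $CR'^3$.

\begin{lemma}\label{test}
(i) If $u$ is within $\tau$ of a $\sigma$-saddle, it passes as a saddle.

(ii) If $u$ passes as a saddle, there is exactly one stationary point $x$
within $r=\sigma/(4M)$ of $u$. It is a $(\sigma/4)$-saddle, and
$\|x-u\|\le C\tau/\sigma$.

(iii) This point can be approximated to accuracy $\epsilon\le1$ by an element
of $X(z,R'')$. Both $R''$ and the number of operations are at most
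$[R(1+\|u\|)/(\sigma\epsilon)]^C$.

The same statements hold for minima.
\end{lemma}

\begin{proof}
The vector $F=\nabla E(u)$ has zero sum and vanishes outside $B(z,3R)$. Since
$R'\ge6R$, we have $F\cdot v=F\cdot\chi_{z,R'}v$. Taking $v$ of zero mean
gives
\begin{equation}
\|F\|_{*,R'}\le\|F\|_*\le C\|F\|_{*,R'}.
\label{res}
\end{equation}
An eigenvector $v$ with $\|v\|=1$ and eigenvalue $\lambda\le\gamma/2$
satisfies the equation of Lemma~\ref{decay}, with $A_i=V_i''(0)-\lambda$ and
$f_i=(V_i''(0)-V_i''(D_iu))D_iv$. This $f$ vanishes outside $B(z,2R)$, and
$|f|_2\le2K$. So $v$ is within $C\sigma/C_1$ of $X(z,R')$. Use these
approximations as trial vectors in the min-max principle. For $n=1,2$ and
$C_1$ large, we obtain
\begin{equation}
\lambda_n(u)\le\lambda_n(u;R'),\qquad
\lambda_n(u;R')\le\lambda_n(u)+\sigma/8\ \text{ if }\lambda_n(u)\le\gamma/2 .
\label{ritz}
\end{equation}
In case (i), $\|F\|_*\le K\tau$, and the eigenvalues at $u$ are within
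$M\tau\le\sigma/8$ of those at the stationary point. So (i) follows from
(\ref{res}) and (\ref{ritz}).

If $u$ passes, (\ref{ritz}) shows that $E''(u)$ has the stated index and no
eigenvalue in $(-\sigma/2,\sigma/2)$. The map
$\Phi(y)=y-E''(u)^{-1}\nabla E(y)$ then has Lipschitz constant at most
$2Mr/\sigma=1/2$ on the ball of radius $r$ about $u$. By (\ref{res}),
$\|\Phi(u)-u\|\le C\tau/\sigma\le r/4$. So $\Phi$ has a unique fixed point
$x$ in the ball, at distance at most $2\|\Phi(u)-u\|\le r/2$ from $u$. The
eigenvalues move by at most $Mr=\sigma/4$. This proves (ii).

For (iii), put $A_i=V_i''(0)$ inside $B(z,2R)$ and
$A_i=\int_0^1V_i''(tD_ix)\,dt$ outside. Outside we have $|D_ix|\le r$, so
every $A_i$ is within $\gamma/2$ of $V_i''(0)$. Lemma~\ref{decay} applies to
$x$ with $f_i=A_iD_ix-V_i'(D_ix)$, which vanishes outside $B(z,2R)$. It gives
$\hat x\in X(z,R'')$ with
\[
\|x-\hat x\|\le C\|x\|(R/R'')^\beta\le c\,\sigma\epsilon ,
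\]
for an $R''\ge R'$ of the stated size. Define $\hat\Phi$ as $\Phi$, but for
$E$ restricted to $X(z,R'')$. The eigenvalues on this space lie between those
on $X$ and those on $X(z,R')$, so $\hat\Phi$ obeys the same bounds as $\Phi$.
Its fixed point is within
$2\|\hat\Phi(\hat x)-\hat x\|\le4K\|x-\hat x\|/\sigma$ of $\hat x$, and hence
within $\epsilon/2$ of $x$. It is reached to accuracy $\epsilon/2$ in
$C\log(2/\epsilon)$ iterations from $u$.
\end{proof}

\subsection{Relaxation}

As in ART, we push the configuration off the saddle and let it descend. We
must check that this can be done locally and that it identifies the true end
points. In this subsection, ``bounded'' means bounded in terms of $R$,
$\ell$, $\sigma$, $T$, $\epsilon$ and the material constants.

\begin{lemma}\label{relax}
Let $u\in X(z,R)$, with $\|u\|\le2\ell$, pass as a saddle, and let $s$ be the
saddle it certifies. A bounded number of operations either yields the end
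points of both descent paths from $s$ to accuracy $\epsilon$, certified as
$(\sigma/4)$-minima, or reports failure. There is no failure if $s$ is
settled at time $T$.
\end{lemma}

\begin{proof}
Let $J=E''(s)$. The test supplies a nonzero $\phi\in X(z,R')$ with
$\phi\cdot J\phi\le-\frac\sigma2\|\phi\|^2$. Take $\phi$ to vanish outside
$B(z,R')$, or at $z$ if that ball is the whole sample. Each atom of the ball
is joined to a zero of $\phi$ by at most $CR'^3$ bonds, so
$|\phi|_2\le CR'^{9/2}\|\phi\|$. Normalize $|\phi|_2=1$. All matrix
eigenvalues of $J$ other than $-\nu$ lie in $[0,C]$, and $\nu\le C$. Hence
\[
\nu(\phi\cdot\psi)^2\ge-\phi\cdot J\phi\ge c\,\sigma R'^{-9}.
\]
Thus $1/\nu$ and $1/|\phi\cdot\psi|$ are bounded. Power iteration with $C-J$,
started at $\phi$, therefore gives $\pm\psi$ and $\nu$ at a rate independent
of $N$.

Write $\nabla E(s+w)=Jw+g(w)$. Then $g(0)=0$ and
$|g(w)-g(w')|_2\le C(|w|_2+|w'|_2)|w-w'|_2$, while $e^{-Jt}$ has norm
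$e^{\nu t}$ for $t\ge0$. Define $t_0\le0$ by $e^{\nu t_0}=c\nu$; then $|t_0|$
is bounded. For $t\le t_0$, the right side of
\begin{equation}
w(t)=\pm e^{\nu t}\psi-\int_{-\infty}^te^{-J(t-t')}g(w(t'))\,dt'
\label{perron}
\end{equation}
is a contraction of ratio $1/2$ on the ball of radius $2$ in the norm
$\sup_t e^{-\nu t}|w(t)|_2$. Its fixed point is $u_\pm-s$.

For $0<a<e^{\nu t_0}$, start a descent at $s\pm a\psi$ at time
$t_a=\nu^{-1}\ln a$. It solves (\ref{perron}) with lower limit $t_a$. The
omitted part of the integral is at most $Cae^{\nu t}/\nu$. By the contraction
property, this descent is within $Ca$ of $u_\pm$ at time $t_0$. The force is
$C$-Lipschitz in the strain norm, so at time $T$ the error is at most
$Cae^{C(T-t_0)}$. Fix $a$ so that this is below $\tau/4$.

Now replace $\psi$ and $\nu$ by the results of the power iteration, the
descent over the bounded interval $[t_a,T]$ by explicit Euler steps, and $s$
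by the approximation of Lemma~\ref{test}(iii). All the convergence rates and
Lipschitz constants involved are independent of $N$. So bounded numbers of
steps, and then a bounded inverse accuracy for $s$, keep the additional error
below $\tau/4$. Each power or Euler step enlarges the support by at most
$2r_c$. We obtain points $y_\pm$ of bounded norm, supported in a ball of
bounded radius, within $\tau/2$ of $u_\pm(T)$.

Test $y_\pm$ as minima, and report failure unless both pass. If $s$ is
settled, they pass by Lemma~\ref{test}(i). Whenever they pass, $u_\pm(T)$ is
within $C\tau/\sigma$ of a $(\sigma/4)$-minimum $x_\pm$, so its energy
exceeds $E(x_\pm)$ by at most $Cc_0^2\sigma^4$. On the ball of radius
$\sigma/(8M)$ about $x_\pm$ we have $\lambda_1\ge\sigma/8$, so the energy on
its surface exceeds $E(x_\pm)$ by at least $c\sigma^3$. For small $c_0$ the
path cannot leave this ball, and it converges to $x_\pm$.
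Lemma~\ref{test}(iii) gives $x_\pm$ to accuracy $\epsilon$.
\end{proof}

\subsection{Activation}

Let $\eta=c\tau$, let $R\ge r_c$ be the radius of Theorem~\ref{local} for
this $\eta$, and put $\delta=\gamma/(2M)$. Note that $R\le\Lambda^C$. A
\emph{trial} consists of an atom $z$, a set $S\subset B(z,2R)$ of at most
$4\ell^2/\delta^2$ atoms, and target strains $\xi=(\xi_i)_{i\in S}$. The
targets run over a cubic grid that comes within $\eta$ of every point of the
ball $|\xi|_2\le2\ell$. For every trial we minimize the tethered energy
\begin{equation}
E_\xi(u)=E(u)+K\sum_{i\in S}|D_iu-\xi_i|^2
\label{tether}
\end{equation}
over the convex set
\[
\Omega=\{u\in X(z,R):\ \|u\|\le2\ell,\ |D_iu|\le\delta\text{ for }i\notin S\},
\]
finding the minimizer to accuracy $\eta$. If the result passes as a saddle of
$E$, we refine it by Lemma~\ref{test}(iii) and put it on the list.

Adding a quadratic term to gain convexity is also the basis of
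Ref.~\cite{floudas}. Here it is needed only on a set of atoms whose size is
independent of $N$.

\begin{proof}[Proof of Theorem~\ref{main}]
For $i\in S$ we have $V_i''+2K\ge V_i''(0)$. For $i\notin S$ and $u\in\Omega$
we have $V_i''(D_iu)\ge V_i''(0)-\gamma/2$. By (A2), the eigenvalues of
$E_\xi''$ on $\Omega$ lie in $[\gamma/2,3K]$. Projected gradient descent in
the strain metric, with step $1/(3K)$, therefore contracts by a factor
$1-\gamma/(6K)$. Each projection is an explicit convex problem in at most
$CR^3$ variables, on a set that lies between balls of radii $\delta$ and
$2\ell$. The ellipsoid method solves it to accuracy $c\eta$ in time
polynomial in $R$ and $\log(\ell/\eta)$ \cite{gls}. A trial, with its test
and refinement, thus costs at most $(\Lambda/\epsilon)^C$ operations. The
number of trials is at most
\begin{equation}
N\,(CR^3)^{C\ell^2}\,(C\ell^2/\eta)^{C\ell^2}\le N\Lambda^{C\ell^2}.
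\label{trials}
\end{equation}
The balls are read from a cell list, built in $CN$ operations. This gives the
cost in (a). By Lemma~\ref{test}, every entry is within $\epsilon$ of a
$(\sigma/4)$-saddle.

Let $s$ be an $(\ell,\sigma)$-exit. Theorem~\ref{local} gives an atom $z$ and
an $\hat s\in X(z,R)$ with $\|s-\hat s\|\le\eta$, so $\|\hat s\|\le2\ell$.
The set $S=\{i:|D_i\hat s|>\delta\}$ lies in $B(z,2R)$ and has at most
$4\ell^2/\delta^2$ atoms. Take the trial with this $z$ and $S$, and with
$\xi$ within $\eta$ of $(D_i\hat s)_{i\in S}$. Then $\hat s\in\Omega$ and
$\|\nabla E_\xi(\hat s)\|_*\le3K\eta$. The minimizer $u^*$ satisfies
$\nabla E_\xi(u^*)\cdot(\hat s-u^*)\ge0$, so convexity gives
\[
\tfrac\gamma2\|\hat s-u^*\|^2\le\nabla E_\xi(\hat s)\cdot(\hat s-u^*)
\le3K\eta\|\hat s-u^*\| .
\]
The computed point is therefore within $(2+6K/\gamma)\eta\le\tau$ of $s$. It
passes the test, and by the uniqueness in Lemma~\ref{test}(ii) the saddle it
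certifies is $s$. This proves (a).

For (b), apply Lemma~\ref{relax} to each trial that passed, and keep those
for which it succeeds with one end point equal to $0$. Such equalities can be
decided. By Taylor's formula, a $(\sigma/4)$-saddle or $(\sigma/4)$-minimum
is at least $\sigma/(2M)$ from every other stationary point, so it suffices
to work to accuracy $\min\{\epsilon,\sigma/(10M)\}$. The same comparison
removes duplicates. Two approximations of one saddle are closer to each other
than to $0$, so their strains overlap, and only trials with centers a bounded
distance apart need be compared. The work per trial is bounded, which proves
(b).
\end{proof}

\section{Applications}

Because the search is exhaustive, it also gives information on the landscape
itself. We bound the number of events in any stable solid, and then describe
a solid that reaches the bound.

\subsection{The number of saddle points around a minimum}

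Doye and Wales \cite{doye} argued that the number of transition states per
minimum grows linearly with $N$. They assumed that the sample splits into
independent subsystems and that each rearrangement lies in one of them.
Neither assumption is needed for the following upper bound, which holds for
each stable minimum separately.

\begin{theorem}\label{count}
A minimum satisfying (A1) and (A2) has at most $N(\ell/\sigma)^{C\ell^2}$
$(\ell,\sigma)$-exits.
\end{theorem}

\begin{proof}
Every exit is certified by some trial, and a trial certifies at most one
saddle. The number of trials is bounded by (\ref{trials}).
\end{proof}

The connection to the minimum is essential. In a solid with an independent
double well in each cell, put one well on its barrier and any $k$ others in
their second minimum. This gives of order $N^{k+1}$ first-order saddles, all
within a distance of order $\sqrt{k+1}$ of the initial minimum.

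\subsection{A solid of dimers}

The exponential dependence on $\ell^2$ cannot be avoided by any method.

\begin{theorem}\label{lower}
There are fixed material constants with the following property. For all large
$\ell$, all $\sigma\le\ell^{-5}$ and all $N\ge\ell^2$ equal to twice a cube,
some solid satisfying (A1) and (A2) has at least $N(\ell/\sigma)^{c\ell^2}$
$(\ell,\sigma)$-exits.
\end{theorem}

\begin{proof}
Take a periodic cubic lattice of spacing $2$, with two atoms per cell, a unit
distance apart along an axis. We may take $r_0=2$ and $r_c=6$. Write the two
displacements in cell $\mu$ as $w_\mu\pm x_\mu$. Up to absolute constants,
$\|u\|^2$ is equivalent to
$\sum_{\mu\sim\mu'}|w_\mu-w_{\mu'}|^2+\sum_\mu|x_\mu|^2$, where
$\mu\sim\mu'$ are adjacent cells. Let $(\varrho_\mu,\vartheta_\mu,h_\mu)$ be
the cylindrical coordinates of $x_\mu$.

Let $k\ge2$ and $n\ge k^2$ be integers. Cut a path that visits every cell
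once into $\lfloor N/(2k)\rfloor$ chains of $k$ consecutive cells, ignoring
any remainder. Fix a smooth function $g$, supported in $[\frac12,\frac32]$
and equal to $1$ near $1$. Fix smooth $f_0$ and $f_1$, equal to $\varrho^2$
near $0$, with positive derivative on $(0,1)$, and constant beyond $2$, such
that
\[
f_0'(1)=f_0''(1)=f_1'(1)=0,\qquad f_1''(1)=-1 .
\]
With $f=f_0+f_1/n$, set
\begin{align*}
E={}&\sum_{\mu\sim\mu'}|w_\mu-w_{\mu'}|^2
+\sum_\mu\Big[f(\varrho_\mu)+h_\mu^2
+n^{-3}g(\varrho_\mu)(1-\cos n\vartheta_\mu)\Big]\\
&+\sum_{\text{chain links }\mu\mu'}
\big[\varrho_\mu g(\varrho_\mu)-\varrho_{\mu'}g(\varrho_{\mu'})\big]^2 .
\end{align*}
Each term is a function of the strain at one atom, with second and third
derivatives bounded uniformly in $k$ and $n$. Near $u=0$ the terms containing
$g$ vanish. So (A1) and (A2) hold with absolute constants.

Choose one chain. On it put $\varrho_\mu=1$, and let each $\vartheta_\mu$ be
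any multiple of $2\pi/n$. Set all other displacements to zero. Each of these
$n^k$ configurations is stationary, and its Hessian is block diagonal. The
blocks for $w$, for $h$ and for the cells off the chain are uniformly
positive in the strain norm. Each angle has stiffness $1/n$. The radial block
on the chain is $2\Delta-1/n$, where $\Delta$ is the Laplacian of a path of
$k$ vertices. The lowest eigenvalue of $\Delta$ is $0$, and the others are at
least $2-2\cos(\pi/k)\ge4/k^2\ge4/n$. The configuration is therefore a
$(c/n)$-saddle.

The straight segment from it to $0$ is invariant under steepest descent,
since the angular and link terms have zero gradient there. On the segment
$\dot\varrho=-f'(\varrho)/2<0$. It is thus a descent path to $0$, of length
at most $C\sqrt k$.

Take $k=\lfloor c\ell^2\rfloor$ and $n=\lfloor c/\sigma\rfloor$. For large
$\ell$ and $\sigma\le\ell^{-5}$ we have $n\ge k^2$ and
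$n\ge(\ell/\sigma)^{1/2}$. The number of $(\ell,\sigma)$-exits is at least
$\lfloor N/(2k)\rfloor n^k\ge N(\ell/\sigma)^{c\ell^2}$.
\end{proof}

In this range of parameters, the largest possible number of exits is
therefore $N(\ell/\sigma)^{\Theta(\ell^2)}$. At accuracy $\epsilon=c\sigma$
each exit needs its own entry, so the cost in Theorem~\ref{main}(a) is
optimal up to the constant in the exponent.

\section{Conclusion}

In a stable solid with finite-range forces, a descent path of bounded length
from a nondegenerate first-order saddle is concentrated in one region of
bounded size. Tethered activation then finds every such saddle, and local
relaxation certifies the minima it connects, in a total time linear in the
number of atoms.

The result is a worst-case guarantee. Its constants are large, the method has
not been implemented, and we do not claim that it is faster than random
searches at present sample sizes. The scaling with $N$ holds at fixed
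$\ell$, $\sigma$, $T$ and material constants. It does not cover unscreened
Coulomb forces, avalanches of unbounded length, or sequences of glasses whose
softest quasi-localized modes \cite{lerner} drive $\gamma$ to zero as $N$
grows. The last case is the natural next problem.

\end{document}
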